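\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\def\ol{\overline}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\cO{\mathcal O}
\def\cM{\mathcal M}
\def\cR{\mathcal R}
\def\rr{\ol{\mathcal R}}
\def\ssM{\mathsf M}
\def\ssR{\mathsf R}
\def\ssJ{\mathsf J}
\def\ssP{\mathsf P}
\def\fB{\mathfrak B}
\def\fD{\mathfrak D}

\begin{document}
\title{Pluricanonical forms on the moduli space of level curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
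Chiodo and Farkas proved that, for $\ell\in\{1,2,3,4,6\}$, pluricanonical forms on the smooth locus of the moduli space $\rr_{g,\ell}$ of level curves extend to a desingularisation. They left the other levels open. We show that extension fails for every $g\ge 17$ and every other level, with the possible exception of $\ell=12$ and of $(g,\ell)=(18,8),(20,8)$. In fact a positive proportion of the forms acquire a pole. The proof combines the minimal model program with the computation of twisted Brill--Noether divisors on the universal Jacobian.
\end{abstract}

\maketitle

Curves of genus $g$ carrying a line bundle of order $\ell$ form a finite cover $\cR_{g,\ell}$ of $\cM_g$, which in genus one is the modular curve of level $\Gamma_1(\ell)$. Its birational geometry is usually studied through divisor classes on the compactification $\rr_{g,\ell}$ by twisted curves. This space is singular. One therefore needs to know whether, for a desingularisation $\widehat\cR_{g,\ell}$, the inclusion
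\begin{equation}\label{eq:ext}
\Gamma\bigl(\widehat\cR_{g,\ell},K^{\otimes q}\bigr)\subseteq
\Gamma\bigl((\rr_{g,\ell})^{\mathrm{reg}},K^{\otimes q}\bigr)
\end{equation}
is an equality.

For $g\ge4$, equality is due to Harris and Mumford \cite{HM} when $\ell=1$, to Farkas and Ludwig \cite{FL} when $\ell=2$, and to Chiodo and Farkas \cite{CF} when $\ell=3,4,6$. By \cite{CF}, these are exactly the levels without \emph{junior ghosts}, that is, automorphisms of age less than one which act trivially on the underlying stable curve. For any other level, junior ghosts give a nonempty locus $J_\ell$ of noncanonical singularities. This locus was studied further by Galeotti \cite{Ga} and by Tashvighi \cite{Tas}, who showed that it has a component of codimension three unless $\ell=12$.

A noncanonical singularity need not obstruct global forms: those of $\ol\cM_g$ do not. Whether $J_\ell$ obstructs them is stated as an open question in \cite{CF} and in \cite{Ga}. We prove that it does.

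\medskip
\noindent\textbf{Theorem.}
\emph{Let $g\ge17$ and $\ell\notin\{1,2,3,4,6,12\}$. If $\ell=8$, assume $g\ne18,20$. Then there is $c>0$ such that, for all sufficiently large $q$,}
\begin{equation}\label{eq:main}
\dim\Gamma\bigl((\rr_{g,\ell})^{\mathrm{reg}},K^{\otimes q}\bigr)-
\dim\Gamma\bigl(\widehat\cR_{g,\ell},K^{\otimes q}\bigr)\ \ge\ c\,q^{3g-3}.
\end{equation}

Together with \cite{CF}, this gives the following statement.

\medskip
\noindent\textbf{Corollary.}
\emph{Let $g\ge17$, $\ell\neq12$ and $(g,\ell)\ne(18,8),(20,8)$. Then \eqref{eq:ext} is an equality for all $q$ if and only if $J_\ell$ is empty.}
\medskip

We do not settle the level $12$, the two excluded pairs, or the genera $g\le16$.

The proof produces a form with small vanishing order along a three-nodal locus $Z\subset J_\ell$, as a product of two factors. The first factor does not vanish on $Z$, but has logarithmic poles along the boundary divisors through $Z$. It comes from the minimal model program, which never modifies the general point of $Z$ if the boundary strata containing $Z$ have nonnegative Kodaira dimension (Proposition \ref{pro:mmp}). This step is inspired by the theorems of Takayama \cite{Tak} and of Boucksom, Broustet and Pacienza \cite{BBP} on the uniruledness of base loci. To apply those theorems one must control all subvarieties containing $Z$, whereas here only the strata matter.

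The second factor is explicit and cancels the poles of the first. Since $\cM_g$ is known to be of general type only for $g\ge22$ \cite{HM,EH,FJP}, pull-backs from $\cM_g$ do not suffice, either for this factor or for the strata. We use the loci where several translates of Brill--Noether varieties meet unexpectedly (Proposition \ref{pro:class}). They generalise the difference variety divisors of \cite{FL,CEFS}.

\medskip
\paragraph{\textbf{Structure of the paper.}}
Section \ref{sect:strata} introduces $Z$ and reduces the theorem to a numerical criterion. Section \ref{sect:BN} computes the classes and the vanishing orders of the twisted Brill--Noether divisors. Section \ref{sect:forms} constructs pluricanonical forms on the strata and concludes the proof.

\section{Level curves and their boundary strata}\label{sect:strata}

We work over $\CC$. Divisors have rational coefficients, and $\sim$ denotes $\QQ$-linear equivalence. A section of a $\QQ$-line bundle means a formal root of a section of one of its powers.

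\subsection{Conventions on level curves}\label{subsect:conv}
We recall what we need from \cite[\S\S1--2]{CF}. The stack $\ol\ssR_{g,\ell}$ of level curves $(C,L)$ is smooth, with normal crossing boundary. A node $e$ has a multiplicity $M_e\in\ZZ/\ell$, whose sign depends on the choice of a branch. We write $x_e=M_e/\ell\in\QQ/\ZZ$ and denote its order by $r_e$. The parameters smoothing $e$ on the stable curve and on the level curve are related by $t_e=\tau_e^{r_e}$. For integers $a_e$, the transformation $\tau_e\mapsto\exp(2\pi i a_e/r_e)\tau_e$ is a ghost automorphism if and only if $\sum a_ex_e$ vanishes in $\QQ/\ZZ$ along every circuit of the dual graph.

For $g\geq 4$ the only quasireflections are the elliptic tail involutions. Hence the canonical class of $\rr_{g,\ell}$ pulls back to
\begin{equation}\label{eq:K}
13\lambda-\sum\nolimits_\delta (r(\delta)+1)\,\delta-\delta_{\mathrm{tail}} .
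\end{equation}
Here $\delta$ runs over the prime boundary divisors, $r(\delta)$ is the index $r_e$ of the corresponding node, and $\delta_{\mathrm{tail}}$ is a reduced divisor lying over $\Delta_1\subset\ol\cM_g$. Separating nodes have index $1$.

\begin{definition}
A \emph{form of weight $w$} is a nonzero section $F$ of $w\lambda$ over $\ssR_{g,\ell}$. Its \emph{order} $\varphi_F(\delta)$ is its multiplicity along $\delta$ divided by $r(\delta)$, that is, its order measured in the parameter $t_e$.
\end{definition}

\subsection{Junior ghosts with three nodes}\label{subsect:Z}
Every $\ell\notin\{1,2,3,4,6,12\}$ has a divisor $r$ in the following table. We fix one, and we take $r=8$ only if $\ell=8$.
\[
\begin{array}{l|c|c|c|c}
\quad r& x=(x_1,x_2,x_3)& a=(a_1,a_2,a_3)&(r_1,r_2,r_3)&|x|^2\\ \hline
2k+1,\ k\ge2 & (1,1,-2)/r & (1,1,k)&(r,r,r)&2/r\\
4k+4,\ k=1,3,5 & (k,-k-2,2)/r & (2,2,k)&(r,r,r/2)&(k+2)/r
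\end{array}
\]
We regard $x$ as a vector in $\QQ^3$ and write $|y|^2=\sum a_ey_e^2$. The ghosts of odd level and of level $8$ appear in \cite{Tas}. In every case $\sum x_e=0$ and $|x_e|\le2/5$. The numbers $a_ex_e$ are congruent modulo $\ZZ$, and
\begin{equation}\label{eq:spread}
\max_e a_ex_e-\min_e a_ex_e=1.
\end{equation}

A \emph{flag curve} is a tree of smooth rational curves to which irreducible tails of arithmetic genus one are attached. Let $C_0$ be the genus-$2$ curve formed by two smooth rational curves meeting at three nodes. At a general point $p\in C_0$ attach a flag curve $Y_0$ with $g-2$ smooth tails. Choose a level structure on $C_0\cup Y_0$ with multiplicities $\ell x_e$ at the nodes of $C_0$, and of order $\ell$ on every tail. This defines a point $z_0\in\rr_{g,\ell}$.

Let $Z$ be the closure of the locus of deformations of $z_0$ preserving the three nodes of $C_0$. Its general curve consists of a rational curve and a curve of genus $g-2$ meeting at three points, and has only ghost automorphisms. Let $\delta_{(e)}$ be the boundary divisor corresponding to the node $e$, and let $\Delta\subset\rr_{g,\ell}$ be the reduced union of these divisors. The pair $(\rr_{g,\ell},\Delta)$ is log canonical. At a general point of $Z$ it is the quotient of a smooth germ with divisor $\tau_1\tau_2\tau_3=0$ by a diagonal group, so it is toroidal there.

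Let $v$ be the monomial valuation with centre $Z$ and $v(t_e)=a_e$. Since $a$ defines a ghost, $v$ takes integer values on the function field of $\rr_{g,\ell}$. Thus $v$ is a positive integer multiple of the order along an exceptional divisor $E_v$. The log discrepancy of $v$, and also $v(\Delta)$, equal
$$\age(a)=\sum a_e/r_e<1.$$

\subsection{Strata and the minimal model program}
Let $X$ be a normal projective variety and $\Delta$ a reduced divisor with $K_X+\Delta$ $\QQ$-Cartier. Assume that $(X,\Delta)$ is toroidal at a general point $z$ of an irreducible subvariety $Z$.

\begin{definition}
The \emph{strata above $Z$} are defined recursively. The pair $(X,\Delta)$ is a stratum. If $(W,B)$ is a stratum and $S$ is a component of $B$ whose image contains $Z$, then the normalisation of $S$, with the different of $B-S$, is a stratum.
\end{definition}

Each stratum $W$ is finite over $X$, the divisor $B$ is effective, and $K_W+B$ is the pull-back of $K_X+\Delta$. The pair $(W,B)$ is toroidal at the points over $z$.

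\begin{proposition}\label{pro:mmp}
Assume that $X$ is $\QQ$-factorial and klt, that $(X,\Delta)$ is log canonical, and that $K_X+\Delta$ is pseudoeffective. Assume also that
\begin{enumerate}[\rm(a)]
\item every stratum above $Z$ other than $X$ has nonnegative Kodaira dimension;
\item either $Z$ is the image of a stratum, or $Z$ is a divisor in the image of a stratum and is not uniruled.
\end{enumerate}
Then, for every ample $A$, there is an effective divisor $D\sim K_X+\Delta+A$ whose support does not contain $Z$.
\end{proposition}

\begin{proof}
The divisor $\Delta+A$ is equivalent to a big klt boundary. By \cite{BCHM}, the $(K_X+\Delta+A)$-minimal model program with scaling of $A$ ends on a model where this divisor is semiample. All its steps are birational and $(K_X+\Delta)$-negative. It suffices to show that each contraction $f$ is an isomorphism near the general point of $Z$. If this holds for the earlier steps, the strata have only changed birationally, so we keep the same notation.

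We prove, by induction on $\dim W$, that every point $w\in W$ over $z$ is isolated in its fibre of the induced map $f_W$. For $W=X$ this gives the claim, by Zariski's main theorem. Note that $f_W$ is generically finite. Indeed, for $W\ne X$ the divisor $K_W+B$ is equivalent to an effective one by (a), and it is negative on contracted curves.

\emph{Suppose $w\in B$.} By induction, $w$ is isolated in its fibre within $B$. Over a small analytic neighbourhood of $f_W(w)$, the connected component $B'$ of $B$ through $w$ is then finite, and lies in the toroidal locus. Let $\mathcal K\subseteq\omega_W$ be the direct image of the canonical sheaf of a desingularisation. It equals $\omega_W$ near $B'$, because toric singularities are rational. Let $\mathcal K'$ be the sheaf equal to $\omega_W(B)$ near $B'$ and to $\mathcal K$ off $B'$. By Grauert--Riemenschneider vanishing, $R^1f_{W*}\mathcal K=0$. Hence
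$$(f_{W*}\mathcal K')_{f_W(w)}\longrightarrow(\omega_W(B)/\omega_W)_w$$
is surjective. We obtain a section of $K_W+B$, defined near the whole fibre, which does not vanish at $w$. Therefore no $(K_W+B)$-negative curve in the fibre passes through $w$.

\emph{Suppose $w\notin B$.} If $\dim W=\dim Z$, the claim follows from generic finiteness. Otherwise $w$ is a general point of a divisor $Z'\not\subset B$ which is not uniruled, and we must show that $Z'$ is not contracted. Let $W\to W_0$ be the birational part of the Stein factorisation of $f_W$. Let $W'$ be a minimal model over $W_0$ of a desingularisation of $W$. The divisor $Z'$ survives on $W'$, as it is not uniruled. On a common resolution, let $G$ be the pull-back of $K_W+B$ minus the pull-back of $K_{W'}$. Then $-G$ is nef over $W_0$ and the direct image of $G$ is effective. So $G$ is effective, by the negativity lemma \cite[Lem.~3.39]{KM}. Its support does not contain $Z'$. But $G$ would be negative on a contracted curve through a general point of $Z'$, so there is no such curve.
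\end{proof}

\subsection{A numerical criterion}
We return to $X=\rr_{g,\ell}$, with $Z$, $\Delta$ and $v$ as in \S\ref{subsect:Z}.

\begin{proposition}\label{pro:criterion}
Assume that the strata above $Z$ other than $X$ have nonnegative Kodaira dimension. Let $F$ be a form of weight $w<13$ such that
\begin{enumerate}[\rm(i)]
\item $\varphi_F(\delta)\ge1+1/r(\delta)$ for $\delta$ over $\Delta_0$, and $\varphi_F(\delta)\ge3$ for all other $\delta$;
\item $v(F)-\sum a_e<N$, where $N=\min_e r_e(\varphi_F(\delta_{(e)})-1)$.
\end{enumerate}
Then \eqref{eq:main} holds.
\end{proposition}

\begin{proof}
The class $\lambda$ is big and semiample. Write $\lambda\sim A+E_0$ with $A$ ample and $E_0$ effective, and take $\epsilon>0$ small. To the divisor of $F$ add $\epsilon E_0$ and a general member of $(13-w-\epsilon)\lambda$, and subtract the boundary terms of \eqref{eq:K}. By (i) we have $N\ge1$, and we get an effective divisor $E\sim K_X-\epsilon A$ with
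$$E\ge(N-1)\Delta,\qquad v(E)+\age(a)=v(F)-\textstyle\sum a_e+O(\epsilon)<N.$$
In particular $K_X$ is big. For $\epsilon'\ll\epsilon$, Proposition \ref{pro:mmp} gives an effective $D_1\sim K_X+\Delta+\epsilon'A$ with $v(D_1)=0$. Set
$$D=\Bigl(1-\frac1N\Bigr)D_1+\frac1N\bigl(E-(N-1)\Delta\bigr).$$
Then $D$ is effective, $A'=K_X-D$ is ample, and
$$v(D)+\age(a)=\bigl(v(E)+\age(a)\bigr)/N<1.$$

A $q$-canonical form with divisor $H$ on $X$ is regular along $E_v$ only if $v(H)+q\age(a)\ge q$. Fix $q_0$ sufficiently divisible, and a section $s_D$ with divisor $q_0D$. Since $K_X$ is big, every residue class modulo $q_0$ contains the degree of a nonzero pluricanonical form $\omega$. For large $n$ and $u\in H^0(nq_0A')$, the form $\omega s_D^nu$ can be regular along $E_v$ only if $v(u)\ge c_1n$, with $c_1>0$ fixed. This forces $u$ to vanish to order at least $c_2n$ at a general point of $Z$, with $c_2>0$. As $A'$ is ample, such $u$ form a subspace of codimension at least a positive constant times $n^{3g-3}$.
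\end{proof}

\section{Twisted Brill--Noether divisors}\label{sect:BN}

In this section the genus is $h\ge15$. It will later be $g$, $g-1$ or $g-2$.

\subsection{The divisors and their classes}
Let $\ssJ\to\ol\ssM_h$ be the semiabelian scheme of line bundles of multidegree zero, written additively. For $s\in\{2,3\}$, let $\ssP=\ssJ^s/\ssJ$ parametrise tuples $(\alpha_1,\dots,\alpha_s)$ up to a common translation. Using the Deligne pairing, set
$$T(\alpha)=-\tfrac12\langle\alpha,\alpha\rangle,\qquad T_{ij}=T(\alpha_i-\alpha_j).$$
The generic Jacobian has endomorphism ring $\ZZ$ and, by Franchetta's theorem, no rational point of infinite order. Hence $\Pic(\ssP)_\QQ$ is spanned by $\lambda$, the $\delta_i$ and the $T_{ij}$.

Fix $\nu\ge0$ and $k_1,\dots,k_s\in\{1,2\}$ such that the numbers $n_j=k_j(k_j+\nu)$ are less than $h$ and add up to $n=h+1$. Put $d=h-1-\nu$ and $S=\sum n_j(n_j-1)$. Over $\ssM_h$ consider
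$$\fD=\bigl\{(C,\alpha)\mid \exists A\in\Pic^d(C)\text{ with } h^0(A+\alpha_j)\ge k_j\text{ for all }j\bigr\}.$$
As a cycle, $\fD$ is the direct image of the fibre product of the spaces $\mathcal G^{k_j-1}_d$ of linear series. These are smooth and irreducible of dimension $3h-3+h-n_j$ (see \cite[Ch.~XXI]{ACG} and \cite{FuL} for pencils). So their fibres have the expected dimension off codimension two in $\ssM_h$. Therefore $\fD$ is an effective divisor whose class is given by Porteous' formula.

\begin{proposition}\label{pro:class}
The closure of $\fD$ in $\ssP$ has class
$$\sum_{i<j}m_{ij}\Bigl(\lambda-\frac{\delta_0}6+T_{ij}\Bigr)+\beta\Bigl((h+3)\lambda-\frac{h+1}6\delta_0-\sum_{i\ge1}i(h-i)\delta_i\Bigr),$$
where, for a constant $c>0$,
$$m_{ij}=c\,(h-1)!\,n_in_j,\qquad \beta=\frac c2\,(h-3)!\,(hS-n\nu^2).$$
\end{proposition}

For $s=2$ and $k_1=k_2=1$, the divisor $\fD$ is the universal difference variety. Its pull-back to $\cR_{h,\ell}$ is the divisor $\mathcal U_{h,\ell}$ of \cite{CEFS}. In the proof, which occupies \S\S\ref{subsect:interior}--\ref{subsect:boundary}, we write the class as $w\lambda+\sum m_{ij}T_{ij}-\sum b_i\delta_i$ and set $m=\sum m_{ij}$.

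\subsection{The class over smooth curves}\label{subsect:interior}
We work in rational cohomology. After a finite \'etale base change, a root of the canonical class $K$ identifies $\Pic^d$ with $\ssJ$. Let $\pi$ be the projection from the universal curve, and let $P$ be the Poincar\'e class normalised by $\pi_*(PK)=0$. Set
$$\xi_{ab}=\pi_*(P^aK^b),\qquad\theta=-\xi_{20}/2,\qquad\kappa=\xi_{02}=12\lambda,\qquad \epsilon=-\nu/(2h-2).$$
We write $\int$ for integration along the Jacobians.

The class of the locus $h^0(A)\ge k_j$ is the Schur function of the $k_j\times(k_j+\nu)$ rectangle, in the power sums $p_i=(-1)^{i-1}i!\operatorname{ch}_i(-R\pi_*A)$. The product of these Schur functions is
$$c\,\bigl(p_1^n+A_1\,p_1^{n-2}p_2+A_2\,p_1^{n-3}p_3+A_3\,p_1^{n-4}p_2^2+\cdots\bigr),$$
with $c>0$ and
$$A_1=\frac{n\nu}2,\qquad A_2=\frac{n\nu^2-S}3,\qquad A_3=\frac{n(n-4)\nu^2}8+\frac S4.$$
This follows from the classical values of central characters. For a single diagram with $n_j$ boxes, $A_1$ is the sum of the contents, $A_2+\binom{n_j}2$ is the sum of their squares, and $A_1^2=\binom{n_j}2+3A_2+2A_3$.

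On a fixed Jacobian we have to integrate $c\prod\theta_{j}^{n_j}$, where $\theta_j$ is the translate of $\theta$ by $\alpha_j$. Completing the square, the divisorial part of $\int\exp(\sum u_j\theta_j)$ is $(\sum u_j)^{h-1}\sum_{i<j}u_iu_jT_{ij}$. This gives $m_{ij}$.

To find $w$, set all $\alpha_j=0$. The class $\xi_{ab}$ has weight $a$ under multiplication by integers on $\ssJ$, and only total weight $2h$ contributes to the integral. So we only need monomials in the $\xi_{ab}$ with $\sum(a+2b-2)=2$. This discards the omitted terms above and those in the Grothendieck--Riemann--Roch expansions
$$p_1=\theta+\Bigl(\frac1{24}-\frac{\epsilon^2}2\Bigr)\kappa,\qquad p_2=\frac{\xi_{30}}3+\epsilon\,\xi_{21}+\cdots,\qquad p_3=-\frac{\xi_{40}}4+\cdots.$$
Translation invariance of $\int e^\theta=1$ gives $\int e^{\theta+\langle\,\cdot\,,\zeta\rangle}=e^{\langle\zeta,\zeta\rangle/2}$ for any section $\zeta$ of $\ssJ$. Apply this to combinations of the sections $y-K/(2h-2)$ over powers of the universal curve. It shows that $\int e^\theta\prod P(y_i)$ is the sum, over all pairings of the indices, of the products of the classes
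$$G(y_1,y_2)=\Delta_{12}-\frac{K_1+K_2}{2h-2}+\frac\kappa{(2h-2)^2}.$$
Both $G$ and $GK_2$ integrate to zero over $y_2$. The integrals of $KG(y,y)$, of $G(y,y)^2$ and of $G(y_1,y_2)^3$ are respectively $-\frac{2h-1}{2h-2}\kappa$, $\frac h{h-1}\kappa$ and $\frac{2h+1}{2h-2}\kappa$; the last one appears in \cite{Zh}. Hence
$$\int e^\theta\xi_{21}=-\frac{2h-1}{2h-2}\kappa,\qquad\int e^\theta\xi_{40}=\frac{3h}{h-1}\kappa,\qquad\int e^\theta\xi_{30}^2=\frac{3(2h+1)}{h-1}\kappa.$$
Substituting, and using $m=\frac c2(n!-(h-1)!\,S)$, we obtain
\begin{equation}\label{eq:w}
w=c\Bigl(\frac{n!}2+(h-3)!\Bigl((3h-1)S-\frac{(h+3)n\nu^2}2\Bigr)\Bigr)=m+(h+3)\beta.
\end{equation}

\subsection{The boundary coefficients}\label{subsect:boundary}
We use the test families of Eisenbud and Harris \cite{EH}.

\begin{lemma}\label{lem:lls}
Let $(C,\alpha)\in\ssP$, and assume that the $\alpha_j$ are pairwise distinct on every tail of genus one.
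\begin{enumerate}[\rm(a)]
\item If $C$ is a flag curve, then $(C,\alpha)\notin\ol\fD$.
\item Let $C$ consist of a smooth genus-$2$ curve $C'$ attached at $p$ to a flag curve, and suppose $(C,\alpha)\in\ol\fD$. Then, on $C'$, either $p$ is a Weierstrass point, or $p+\alpha_i-\alpha_j$ is effective for some $i\ne j$, or $s=3$ and there is a class $A$ of degree one with all $A+\alpha_j$ effective.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of $\ol\fD$ yields $s$ crude limit linear series on the tree-like curve $C$, see \cite[\S1]{EH}. On a component $N$, their aspects lie in $A_N\otimes\alpha_j$, for one torsion-free sheaf $A_N$ of degree $d$. Let $c_j(N)$ be the arithmetic genus of $N$ minus the adjusted Brill--Noether number of the $j$th aspect. Additivity gives $\sum_Nc_j(N)\ge n_j$, so the sum of all $c_j(N)$ is at least $h+1$.

On a smooth rational component, $c_j\le0$ by the Pl\"ucker formula. On a tail of genus one attached at $y$, we have $c_j\le1$, with equality only if $A_N\otimes\alpha_j=\cO(dy)$. This happens for at most one $j$, which proves (a).

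In (b) it follows that $\sum_jc_j(C')\ge3$. Put $A_j=A_{C'}+\alpha_j-(d-1)p$. By Riemann--Roch, $c_j\ge1$ forces $A_j$ to be effective, $c_j\ge2$ forces $A_j\in\{p,K-p\}$, and $c_j\ge3$ forces $p$ to be a Weierstrass point. Serre duality then gives (b).
\end{proof}

\subsubsection{Flag curves.}
Fix the tails and vary the rational part over $\ol\ssM_{0,h}$. This family misses $\ol\fD$, and $\lambda$, $\delta_0$, $T_{ij}$ are trivial on it. By \cite[Thm.~3.1]{EH},
\begin{equation}\label{eq:rel1}
b_i=i(h-i)\,b_1/(h-1)\qquad(i\ge1).
\end{equation}
Now vary one tail over $\ol\ssM_{1,1}$, together with the restrictions of the $\alpha_j$ to it. The pull-back of $\ol\fD$ has class $(w-12b_0+b_1)\lambda+\sum m_{ij}T_{ij}$. It is supported on the divisors $\{\alpha_i=\alpha_j\}$, of class $T_{ij}-\lambda$. Hence
\begin{equation}\label{eq:rel2}
w-12b_0+b_1+m=0.
\end{equation}

\subsubsection{Tails of genus two.}\label{sssect:two}
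Let $(C',p,\alpha)$ vary over all stable genus-$2$ curves without separating nodes, with $p$ a smooth point. Attach a fixed flag curve as in Lemma \ref{lem:lls}. On this family $\delta_0=10\lambda$. Let $\psi$ be the cotangent class at $p$, and set $P_{ij}=\langle\alpha_i-\alpha_j,p-K/2\rangle$. The three conditions of Lemma \ref{lem:lls}(b) define divisors of classes
$$\mathcal W=3\psi-\lambda,\qquad\Theta_{ij}=\psi-\lambda+T_{ij}-P_{ij},\qquad R=-2\lambda+T_{12}+T_{13}+T_{23}.$$
The second class is a determinant of cohomology. The third divisor is the resultant of the unique sections of $K+\alpha_1-\alpha_2$ and $K+\alpha_1-\alpha_3$. Its class follows from $c_1(\pi_*(K+\alpha))=\lambda-T(\alpha)$ for $\alpha\neq0$ normalised by $\langle\alpha,K\rangle=0$.

The pull-back of $\ol\fD$ does not contain $\delta_0$, by Lemma \ref{lem:lls}(a) applied to a flag curve with a nodal tail. So it equals
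\begin{equation}\label{eq:restriction}
u_{\mathcal W}\mathcal W+\sum\nolimits_{i\ne j}u_{ij}\Theta_{ij}+u_RR,
\end{equation}
with nonnegative coefficients and with $u_R=0$ if $s=2$. Its class is $(w-10b_0)\lambda+b_2\psi+\sum m_{ij}T_{ij}$. Comparing the two on a fixed curve gives
\begin{equation}\label{eq:u}
u_{ij}+u_{ji}+u_R=m_{ij},\qquad\sum\nolimits_{i\ne j}u_{ij}P_{ij}=0.
\end{equation}
Comparing the coefficients of $\lambda$ and $\psi$ then gives
$$3(w-10b_0)+b_2+2m=0.$$
Together with \eqref{eq:w}, \eqref{eq:rel1} and \eqref{eq:rel2}, this proves Proposition \ref{pro:class}.\qed

\subsection{The sections $F_h$}\label{subsect:Fh}
By \cite{EH}, there is an effective divisor $\fB$ on $\ol\ssM_h$ of class $(6+\sigma)\lambda-\delta_0-\sum c_i\delta_i$, with all $c_i\ge5$. If $h+1$ is composite, it is a multiple of a Brill--Noether divisor, and $\sigma=12/(h+1)$. Otherwise $h=2k-2$, it is a multiple of the Petri divisor of pencils of degree $k$, and $\sigma=(7k-6)/(k(k-1))$. For $h\ge24$ we have $\sigma<1/2$.

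On attaching a general pointed curve to a varying genus-$2$ curve, $\fB$ pulls back to a multiple of the Weierstrass divisor of $\ol\ssM_{2,1}$ \cite[\S\S2--5]{EH}. The pointed curve $(C_0,p)$ of \S\ref{subsect:Z} is not in that divisor. Hence, for $h=g$, \emph{the divisor $\fB$ does not contain the image of $Z$}.

We now specialise to $(\alpha_1,\alpha_2,\alpha_3)=(0,\alpha,-\alpha)$, omitting $\alpha_3$ if $s=2$. Put $m_1=m_{12}+m_{13}$ and $m_2=m_{23}$, so that
$$\sum m_{ij}T_{ij}=\mu\,T(\alpha),\qquad\mu=m_1+4m_2.$$
We choose $\fD$, and rescale it, according to the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
h&(k_j)&\nu&\beta/m&(m_1,m_2)&w_h\\ \hline
15&(1,1)&7&1/26&(4,0)&13\\
16&(2,1)&4&3/35&(4,0)&<12.98\\
18&(2,2,1)&2&4/119&(66/25,18/25)&<12.996\\
20&(1,1,1)&6&1/57&(6/5,3/5)&13-1/35\\
22&(2,1)&6&2/35&(16/5,0)&<12.82\\
\text{odd}\ge17&(1,1)&(h-1)/2&1/(2h-4)&(16/5,0)&13-\frac{5h-83}{5(h+1)}\\
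\text{even}\ge24&-&-&-&(0,0)&12+2\sigma
\end{array}
\]
In the last row $\fD=0$. In every row $b_0=(m+(h+1)\beta)/6<2$. The effective divisor $\ol\fD+(2-b_0)\fB$, with its boundary terms added, defines a section $F_h(\alpha)$ of $w_h\lambda+\mu T(\alpha)$, where
$$w_h=12+2\beta+(2-b_0)\sigma.$$
On $\ssP$ it vanishes to order $2$ along $\delta_0$, and to order at least $5(2-m/6)\ge6$ along every other $\delta_i$. Note that $w_h<13$ for $h\ge16$.

\subsection{Vanishing orders}
We shall evaluate $F_h$ at classes $\alpha$ of which only a multiple $\ell\alpha$ extends to a section of $\ssJ$ over the boundary. We then extend $T(\alpha)$ as $T(\ell\alpha)/\ell^2$. Equivalently, orders are measured with the canonical metric of $T$. For the torsion bundle $L$ the class $T(L)$ is trivial, so $F_g(L)$, if nonzero, is a form of weight $w_g$.

\subsubsection{One node.}
Near a nonseparating node with parameter $t$, the Jacobian is the quotient of a $\CC^*$-extension by a period of size $|t|$. We say that $\alpha$ has \emph{position} $x\in\QQ/\ZZ$ if its toric coordinate has size $|t|^x$. The position of $L$ is $\pm x_e$. Put $\gamma(x)=\{x\}(1-\{x\})$.

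\begin{lemma}\label{lem:lower}
At a separating node, $F_h(\alpha)$ has order at least $6$ in $t$. At a nonseparating node where $\alpha$ has position $x$, it has order at least
$$2-\tfrac12\bigl(m_1\gamma(x)+m_2\gamma(2x)\bigr)\ \ge\ 3/2.$$
\end{lemma}

\begin{proof}
At a separating node, $\alpha$ itself extends. At a nonseparating node, expand the section on $\ssP$ as a Fourier series in $t$ and the toric coordinates $z_j$ of the $\alpha_j$. At positions $y=(y_j)$ its order is at least
$$f(y)=\min\bigl(i+\textstyle\sum_j l_jy_j\bigr)+Q(y),\qquad Q(y)=\tfrac12\sum m_{ij}(y_i-y_j)^2,$$
where the minimum runs over the monomials $t^iz^l$ which occur. The function $f$ is $\ZZ^s$-periodic, $f(0)=2$, and $f-Q$ is concave. Now $y$ is the mean of the integer points $(\lfloor y_j+u\rfloor)_j$ for $u\in[0,1]$. The variance of $\lfloor y_i+u\rfloor-\lfloor y_j+u\rfloor$ is $\gamma(y_i-y_j)$. Jensen's inequality gives $f(y)\ge2-\frac12\sum m_{ij}\gamma(y_i-y_j)$. Finally, $m\le4$ and $\gamma\le1/4$.
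\end{proof}

\subsubsection{Three nodes.}
The section $F_g(L)$ is nonzero. This follows from Lemma \ref{lem:lls}(a), applied to a flag curve on whose tails $L$ has order $\ell$. The same holds for $F_g(4L)$ if $\ell=8$ and $s=2$.

\begin{lemma}\label{lem:upper}
With the notation of \S\ref{subsect:Z}, for $r\ne8$ we have
$$v(F_g(L))\le2\sum a_e-\frac{m_1}2\bigl(1-|x|^2\bigr)-m_2\bigl(1-2|x|^2\bigr).$$
For $\ell=8$ and $s=2$ we have $v(F_g(4L))\le2\sum a_e-m_1/2$.
\end{lemma}

\begin{proof}
The factor coming from $\fB$ contributes exactly $(2-b_0)\sum a_e$. Divide the other factor, near $z_0$, by the $b_i$th powers of the parameters of the separating nodes. This does not change $v$. Restrict the quotient to an arc through $z_0$ which keeps $Y_0$ and the separating nodes, and smooths $C_0$ with $t_e=c_eu^{a_e}$ for general constants $c_e$. The order in $u$ is an upper bound for $v$. Along the arc we are evaluating the section with divisor $b_0\delta_0$ plus \eqref{eq:restriction}. Write $o(\alpha)$ for its order at $(0,\alpha,-\alpha)$.

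If $\alpha$ specialises to a general bundle of multidegree zero on $C_0$, then $o(\alpha)=b_0\sum a_e$. Indeed, the limit is not in $\mathcal W$ or in any $\Theta_{ij}$. It is not in $R$ either. To see this, write $\alpha=y_1-y_2$ with $y_1,y_2$ on one component. The sections of $K+\alpha$ and $K-\alpha$ vanish on the disjoint divisors $y_1+\ol y_2$ and $y_2+\ol y_1$, where the bar is the hyperelliptic involution.

On a smooth fibre, $\Theta_{ij}$ is the divisor where $p+d_{ij}\alpha$ is effective, with $d_{ij}\in\{\pm1,\pm2\}$ defined by $\alpha_i-\alpha_j=d_{ij}\alpha$. If $A$ and $A\pm\alpha$ are effective and $\alpha\ne0$, then $A$ is a Weierstrass point. So $R$, which has class $6\theta$, is the sum of the six odd theta divisors. Thus, up to a constant, $o(\alpha)$ is the corresponding sum of orders of norms of Riemann theta functions.

Let $\Lambda=\{n\in\ZZ^3\mid\sum n_e=0\}$. Up to a common factor independent of the position of $\alpha$, the terms of each theta series are units times $\prod t_e^{(n_e+y_e)^2/2}$, for $n\in\Lambda$. For $\alpha$ of position zero, the vector $y$ is as follows.
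\begin{itemize}
\item[--] For $\Theta_{ij}$ it is, up to a global sign, any permutation of $(\frac12,\frac12,-\frac12)$. These three vectors lie in one coset of $\Lambda$.
\item[--] For the odd theta functions it is $\pm(\frac12,-\frac12,0)$, $\pm(\frac12,0,-\frac12)$ or $\pm(0,\frac12,-\frac12)$. Each of these three cosets occurs twice.
\end{itemize}
All these vectors have minimal norm in their cosets, so the order for general $\alpha$ is $|y|^2/2$.

Evaluating at $jL$, with $|j|\in\{1,2\}$, replaces $y$ by $y+jx$. Since $2jx_1,2jx_2\notin\ZZ$, distinct $n$ now give distinct monomials in the $t_e$, and nothing cancels for general $c_e$. The order therefore changes by at most
$$\tfrac12\bigl(|y+jx|^2-|y|^2\bigr)=j\sum a_ey_ex_e+\tfrac12j^2|x|^2,$$
where $y$ is any of the listed vectors in the coset.

For the $\Theta_{ij}$, choose $y$ minimising $\sum a_ey_ex_e$ if $d_{ij}>0$, and maximising it if $d_{ij}<0$. The two extreme values differ by $1$, by \eqref{eq:spread}. Also $\sum u_{ij}d_{ij}=0$, by \eqref{eq:u}. The total change is thus at most $\frac12\sum u_{ij}(d_{ij}^2|x|^2-|d_{ij}|)$. For $R$ the change is at most
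$$3|x|^2-\sum\nolimits_{e<e'}|a_ex_e-a_{e'}x_{e'}|=3|x|^2-2=\tfrac12\sum\nolimits_{i<j}\bigl(d_{ij}^2|x|^2-|d_{ij}|\bigr).$$
The first claim now follows from \eqref{eq:u}.

For $\ell=8$ we have $a=(2,2,1)$ and $4x\equiv(\frac12,-\frac12,0)$ modulo $\Lambda$. The coset of $(\frac12,\frac12,-\frac12)\pm4x$ has a unique shortest vector $(0,0,\frac12)$, of squared norm $1/4$ instead of $5/4$. So each $\Theta_{ij}$ changes the order by $-1/2$.
\end{proof}

\section{Pluricanonical forms}\label{sect:forms}

\subsection{The Kodaira dimension of the strata}
We first need a logarithmic variant of the age estimates of Harris and Mumford. We use their result \cite[p.~28]{HM} that an automorphism of a smooth curve of genus at least $2$, of age less than $1$ on quadratic differentials, is either trivial or an involution of a curve of genus at most $3$.

\begin{lemma}\label{lem:age}
Let $Y$ be a stable curve of genus at least $4$. Let $\mathsf s\neq1$ be an automorphism of age less than $1$ on $H^0(Y,\omega^{\otimes2})$. Then $Y$ is singular, and $\mathsf s^2$ is the identity on every component, except possibly
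\begin{enumerate}[\rm(a)]
\item elliptic tails where $\mathsf s$ has order $3$, $4$ or $6$, contributing at least $1/3$, $1/2$ or $1/3$ respectively to the age;
\item other components of geometric genus one where $\mathsf s$ has order $4$, contributing at least $3/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is the quoted result. The representation is the sum of the permutation representation on the nodes and of the spaces $H^0(N,\omega_N^{\otimes2}(D_N))$. Here $N$ runs over the normalised components and $D_N$ is the divisor of special points. A cycle of length $k$ contributes $(k-1)/2$. Hence all nodes are fixed, apart from at most one transposed pair. Orbits of special points have length $1$, $2$ or $4$, and length $4$ requires the transposed pair.

Suppose that $\mathsf s$ moves $N$. Its orbit contributes at least half the number of moduli of $(N,D_N)$. If all nodes on $N$ were fixed, then $Y=N\cup\mathsf sN$ would have genus at most $3$. So the transposed pair exists, and $N$ is rational with three special points. These do not all belong to that pair, so a fixed node joins $N$ to $\mathsf sN$, and $\mathsf s^2$ preserves $N$. It fixes the three points, for otherwise $Y$ would have genus $2$.

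Suppose that $\mathsf s$ preserves $N$ and has order at least $3$ on it. Then $N$ has genus at most one. If $N$ is rational, $D_N$ contains an orbit $\{z^4=1\}$. The transposed pair and $dz^2/(z^4-1)$ then give age at least $1$. If $N$ is elliptic and $\mathsf s^*dz=\zeta\,dz$, the eigenvalues are $\zeta^2$ and $\zeta$ times those of the reduced permutation representation on $D_N$. A translation has an orbit of length $4$, and is excluded. If $\deg D_N=1$, we are in case (a). If $\deg D_N\ge2$, there is a further eigenvalue, namely $\zeta$ in order $3$, $-\zeta$ in order $6$, and $\pm\zeta$ in order $4$. The first two cases give age at least $1$, and the last is (b).
\end{proof}

\begin{proposition}\label{pro:kodaira}
Let $h\ge15$ and $2\le n\le4$. Let $y_1,\dots,y_n\in\frac1\ell\ZZ$ satisfy $\sum y_i=0$ and $|y_i|\le2/5$. Let $\mathcal S$ be an irreducible component of the moduli space of tuples $(Y,p_1,\dots,p_n,\alpha)$, with $Y$ smooth of genus $h$ and $\ell\alpha=\sum\ell y_ip_i$. If $F_h(\alpha)$ is not identically zero on $\mathcal S$, then $\mathcal S$ has nonnegative Kodaira dimension.
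\end{proposition}

\begin{proof}
\emph{Step 1: construction of a form.} Let $\mathsf U$ be the stack of stable curves with $n$ smooth points, not necessarily distinct. Its canonical class is $13\lambda-2\sum\delta_i+\sum\omega_i$, where $\omega_i$ is the cotangent class at $p_i$. Set
$$T_0=\tfrac12\sum y_i^2\omega_i-\sum\nolimits_{i<j}y_iy_j\Delta_{ij}.$$
The difference $T_0-T(\alpha)$ is effective and supported on the reducible curves. Its coefficient at a separating node with the points $(p_i)_{i\in I}$ on one side is $\frac12(\sum_Iy_i)^2$.

We claim that $\sum\omega_i-\mu T_0$ is effective. For $d_i\ge0$ with sum $h$, the determinant of $H^0(\omega)\to\omega|_{\sum d_ip_i}$ gives the effective class
$$\sum\binom{d_i+1}2\omega_i-\sum_{i<j} d_id_j\Delta_{ij}-\lambda$$
of Logan \cite{Lo}. In particular each $\omega_i$ is effective. Take $d_i\in\{b,b+1\}$ with $b=\lfloor h/n\rfloor$, and average over permutations. This shows that $\frac{b+1}{2b}\sum\omega_i-\sum\Delta_{ij}$ is effective. As $|y_i|\le2/5$, the claim follows if
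$$\frac{2\mu}{25}\Bigl(2+\frac1b\Bigr)\le1.$$
This holds for $h\ne18$, where $\mu\le4$ and $b\ge3$. It also holds for $h=18$, where $\mu=138/25$ and $b\ge4$.

Multiply $F_h(\alpha)$ by sections of $\sum\omega_i-\mu T(\alpha)$ and of $(13-w_h)\lambda$. We get a nonzero rational pluricanonical form $\Omega$ on $\mathcal S$. It is regular wherever $Y$ is smooth, even if marked points collide, because the cover is \'etale there.

Regard $\Omega$ as a logarithmic form on the normalisation of $\ol\ssM_{h,n}$ in $\mathcal S$. Let $c_e$ be its order in the parameter $t_e$ of a node, divided by its degree. Lemma \ref{lem:lower} gives:
\begin{itemize}
\item[--] $c_e\ge5$ if $e$ separates two curves of positive genus;
\item[--] $c_e\ge1$ if $e$ cuts off a rational tail, or is nonseparating with the cover unramified;
\item[--] $c_e\ge1/2$ in the remaining case.
\end{itemize}

\emph{Step 2: regularity on a desingularisation.} Let $E$ be a divisor on a smooth model of $\mathcal S$. We must show that the logarithmic order $1+\ord_E(\Omega)/\deg\Omega$ is at least $1$. Near a general point of $E$, the family has stable reduction after extracting a root of an equation of $E$. Let $k$ be the least possible order of this root. Then the Galois group acts on the limit pointed curve through an automorphism $\mathsf s$ of order $k$. Let $Y$ be the stable curve obtained by forgetting the points. The automorphism $\mathsf s$ still has order $k$ on $Y$.

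Choose a basis of logarithmic $1$-forms consisting of eigenvectors of $\mathsf s$. A form with eigenvalue $\exp(2\pi ij/k)$, where $0\le j<k$, pulls back to a logarithmic form divisible by the $j$th power of the root. The logarithmic cotangent space contains $H^0(Y,\omega^{\otimes2})$. So the logarithmic order of $\Omega$ is at least
\begin{equation}\label{eq:logorder}
\age\bigl(\mathsf s\mid H^0(Y,\omega^{\otimes2})\bigr)+\sum\nolimits_ec_e\ord_E(t_e).
\end{equation}
If the limit has a node, the second term is at least $1/k$. Indeed, the numbers $k\ord_E(t_e)$ are positive integers, and the bound is clear if their sum is at least $2$. Otherwise there is one node, and the monodromy after base change is a single Dehn twist. It fixes $\alpha$, so the cover is unramified and $c_e\ge1$.

This settles $k=1$, since $\Omega$ is regular in the interior. For $k>1$ we may assume that the age is less than $1$. By Lemma \ref{lem:age}, $Y$ is singular and $k$ divides $12$.

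Suppose that $Y$ has no separating node. Then $\omega^{\otimes2}$ is very ample and there are no tails. Either $k=2$ and the age is at least $1/2$, or $k=4$ and the age is at least $3/4$. In both cases \eqref{eq:logorder} is at least $1$.

Suppose that $Y$ has a separating node. Then the second term is at least $5/k$, which suffices for $k\le4$. For $k=6$ and $k=12$ the age is at least $1/3$ and $5/6$ respectively, which suffices again.
\end{proof}

\begin{corollary}\label{cor:strata}
For $g\ge17$, the strata of $(\rr_{g,\ell},\Delta)$ above $Z$, other than $\rr_{g,\ell}$, have nonnegative Kodaira dimension.
\end{corollary}

\begin{proof}
Such a stratum $W$ parametrises level curves with one, two or three of the nodes of $Z$. The successive normalisations order these nodes. The multiplicities distinguish their branches, because $2x_e\notin\ZZ$. Normalising the nonrational component, we get a general $n$-pointed curve $Y$ of genus $h$, with
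$$(h,n)=(g-1,2),\quad(g-2,4)\quad\text{or}\quad(g-2,3).$$
The level structure induces a class $\alpha$ on $Y$ with $\ell\alpha=\sum\ell y_ip_i$, where the $y_i$ are among the $\pm x_e$ and add up to zero. Thus $W$ is generically finite over a space $\mathcal S$ as in Proposition \ref{pro:kodaira}.

It remains to check that $F_h(\alpha)\ne0$. If $h=g-2$, specialise to $z_0$. Then $Y$ becomes a flag curve, and $\alpha$ has order $\ell$ on each tail. If $h=g-1$, specialise to the curve obtained from $z_0$ by smoothing the two other nodes of $C_0$. There is then one more tail, on which $\ell\alpha$ is a nonzero multiple of the difference of two general points. In both cases $0,\alpha,-\alpha$ are distinct on every tail, and Lemma \ref{lem:lls}(a) applies.
\end{proof}

\subsection{Proof of the theorem for $\ell\ne8$}
By Corollary \ref{cor:strata}, it suffices to check that $F=F_g(L)$ satisfies the conditions of Proposition \ref{pro:criterion}. Its weight is less than $13$, and (i) follows from Lemma \ref{lem:lower}. For $g\ge17$ we have
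$$(m_1,m_2)\in\{(16/5,0),\ (66/25,18/25),\ (6/5,3/5),\ (0,0)\}.$$
Put $V=v(F)-\sum a_e$ and $N_e=r_e(\varphi_F(\delta_{(e)})-1)$. Condition (ii) says that $V<N_e$ for $e=1,2,3$.

\subsubsection{The case $r=2k+1$.}
Lemmas \ref{lem:lower} and \ref{lem:upper} give
\begin{align*}
V&\le k+2-\tfrac12m_1(1-2/r)-m_2(1-4/r),\\
N_1,N_2&\ge r-\tfrac12m_1(1-1/r)-m_2(1-2/r),\\
N_3&\ge r-m_1(1-2/r)-2m_2(1-4/r).
\end{align*}
For $e=1,2$ we get $N_e-V\ge k-1-\mu/(2r)>0$. Moreover
$$N_3-V\ge k-1-\tfrac12m_1(1-2/r)-m_2(1-4/r).$$
The right-hand side is at least $1/25$ for $r=5$ and at least $1/2$ for $r=7$. For $r\ge9$ it is at least $3-m_1/2-m_2>0$.

\subsubsection{The cases $r=16$ and $r=24$.}
For $r=16$ we have
$$V\le7-\tfrac{11}{32}m_1-\tfrac38m_2,\qquad N_1,N_2\ge8,\qquad N_3\ge8-\tfrac7{16}m_1-\tfrac34m_2.$$
This suffices, since $\frac3{32}m_1+\frac38m_2<1$. For $r=24$ we have $V\le9$, $N_1,N_2\ge12$ and $N_3\ge12-\frac{11}{24}m_1-\frac56m_2>10$.\qed

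\subsection{Proof of the theorem for $\ell=8$}
Here $a=(2,2,1)$ and $(r_e)=(8,8,4)$. Corollary \ref{cor:strata} still applies, and we only need a suitable form $F$.

If $g$ is odd or $g=22$, take $F=F_g(4L)$. Lemmas \ref{lem:lower} and \ref{lem:upper} give (i), together with $V\le17/5$, $N_1,N_2\ge24/5$ and $N_3\ge4$.

Let $g\ge24$ be even. Let $Z'$ be the image of $Z$ under the map $\rr_{g,8}\to\rr_{g,2}$ given by $L\mapsto4L$, and let $\Delta'\subset\rr_{g,2}$ be the ramified boundary divisor. Only the first two nodes of $Z'$ are ramified, so its general point has no ghosts. There $\rr_{g,2}$ is smooth, and $Z'$ is a divisor in the double locus of the normal crossing divisor $\Delta'$.

Both $Z'$ and the proper strata above it are generically finite over spaces $\cM_{h,n}/\mathfrak S_n$ with $h\ge22$ and $n\le4$. These spaces are of general type by \cite{Vi}, because so are $\cM_h$ \cite{HM,EH,FJP} and the $n$th symmetric product of a curve of genus $h>n$. So Proposition \ref{pro:mmp} applies to $(\rr_{g,2},\Delta')$ and $Z'$. Use it with the ample divisor $\epsilon A$, where $\lambda-A$ is effective, and pull back the result.

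We obtain a form $F'$ of weight $13+\epsilon$ on $\ssR_{g,8}$, with $v(F')\le a_1+a_2+2a_3+O(\epsilon)=6+O(\epsilon)$. Its order is at least $1$ along the divisors of index $8$, and at least $2$ along all other boundary divisors. The form $F_g$ comes from $2\fB$, has weight less than $13$, and satisfies $v(F_g)=10$. For small $\epsilon$, the form $F=(F'F_g)^{1/2}$ therefore has weight less than $13$ and satisfies (i). It has $V\le3+O(\epsilon)$ and $N_e\ge4$ for all $e$, so (ii) holds as well.\qed

\begin{remark}
For $\ell=12$, no curve with three nodes carries a junior ghost \cite{Tas}. There is then no locus $Z$ as in \S\ref{subsect:Z}, which is why the argument does not reach this level.
\end{remark}

\begin{thebibliography}{BCHM}
\bibitem[ACG]{ACG} E.~Arbarello, M.~Cornalba, P.~Griffiths, \emph{Geometry of algebraic curves II}, Springer, 2011.
\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.
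\bibitem[BBP]{BBP} S.~Boucksom, A.~Broustet, G.~Pacienza, \emph{Uniruledness of stable base loci of adjoint linear systems with and without Mori theory}, arXiv:0902.1142.
\bibitem[CEFS]{CEFS} A.~Chiodo, D.~Eisenbud, G.~Farkas, F.-O.~Schreyer, \emph{Syzygies of torsion bundles and the geometry of the level $\ell$ modular variety over $\ol\cM_g$}, Invent. Math. 194 (2013), 73--118.
\bibitem[CF]{CF} A.~Chiodo, G.~Farkas, \emph{Singularities of the moduli space of level curves}, J. Eur. Math. Soc. 19 (2017), 603--658.
\bibitem[EH]{EH} D.~Eisenbud, J.~Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\ge23$}, Invent. Math. 90 (1987), 359--387.
\bibitem[FJP]{FJP} G.~Farkas, D.~Jensen, S.~Payne, \emph{The Kodaira dimensions of $\ol\cM_{22}$ and $\ol\cM_{23}$}, arXiv:2005.00622.
\bibitem[FL]{FL} G.~Farkas, K.~Ludwig, \emph{The Kodaira dimension of the moduli space of Prym varieties}, J. Eur. Math. Soc. 12 (2010), 755--795.
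\bibitem[FuL]{FuL} W.~Fulton, R.~Lazarsfeld, \emph{On the connectedness of degeneracy loci and special divisors}, Acta Math. 146 (1981), 271--283.
\bibitem[Ga]{Ga} M.~Galeotti, \emph{Singularities of moduli of curves with a universal root}, Doc. Math. 22 (2017), 1337--1373.
\bibitem[HM]{HM} J.~Harris, D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982), 23--88.
\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[Lo]{Lo} A.~Logan, \emph{The Kodaira dimension of moduli spaces of curves with marked points}, Amer. J. Math. 125 (2003), 105--138.
\bibitem[Tak]{Tak} S.~Takayama, \emph{On the uniruledness of stable base loci}, J. Differential Geom. 78 (2008), 521--541.
\bibitem[Tas]{Tas} S.~Tashvighi, \emph{Low codimension strata of the singular locus of moduli of level curves}, arXiv:1611.00245.
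\bibitem[Vi]{Vi} E.~Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. 1 (1983), 329--353.
\bibitem[Zh]{Zh} S.-W.~Zhang, \emph{Gross--Schoen cycles and dualising sheaves}, Invent. Math. 179 (2010), 1--73.
\end{thebibliography}

\end{document}
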